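\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bs}{B^{\sharp}}
\newcommand{\Bc}{B^{\lambda}_{\mathrm{core}}}
\newcommand{\Ba}{B^{\lambda}_{\mathrm{app}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The 3D compressible MHD system: existence and optimal localization of smooth solitary Alfv\'en waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

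\begin{abstract}
Every divergence-free magnetic field of constant strength generates an exact traveling wave of compressible ideal magnetohydrodynamics. We study the fields of this kind that become uniform at infinity. These are the solitary Alfv\'en waves used to model switchbacks in the solar wind. We prove that there are smooth solitary waves with exactly constant strength, open field lines and a core of arbitrary shape. Their deviation from the uniform field is $O(|x|^{-1}(\log|x|)^{-1/2})$ and belongs to $L^p(\R^3)$ for all $p>2$. We show that neither the exponents in this rate nor the range of $p$ can be improved, even for weak solutions. Furthermore, every divergence-free field bounded by one is a weak limit of smooth solitary waves. In particular, smooth waves are dense in $L^p_{\mathrm{loc}}$, $p<\infty$, among all constant-strength fields, including the discontinuous ones. The proof combines an explicit far field, a rapidly oscillating core obtained by the method of characteristics, and a Newton scheme that joins the two.
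\end{abstract}

\section{Introduction}

This article is concerned with spatially localized traveling waves of the compressible ideal magnetohydrodynamic (MHD) system on $\R^3$,
\begin{equation}\label{eq:mhd}
\begin{split}
&\partial_t\rho+\dv(\rho v)=0,\\
&\rho(\partial_t v+v\cdot\nabla v)+\nabla\big(p(\rho)+\tfrac12|\mathbf B|^2\big)=\mathbf B\cdot\nabla\mathbf B,\\
&\partial_t\mathbf B=\curl(v\times\mathbf B),\qquad \dv\mathbf B=0,
\end{split}
\end{equation}
where $\rho$ is the density, $v$ the velocity, $p$ the pressure and $\mathbf B$ the magnetic field. Let $e_z$ be the vertical unit vector, and suppose that $B:\R^3\to\R^3$ satisfies
\begin{equation}\label{eq:main}
\dv B=0,\qquad |B|=1.
\end{equation}
Then $\rho=1$, $\mathbf B(t,x)=B(x+te_z)$ and $v=\mathbf B-e_z$ solve \eqref{eq:mhd}, whatever the pressure law. These solutions are called spherically polarized Alfv\'en waves \cite{BH}. They travel without changing shape, however large their amplitude. They have long been observed in the solar wind \cite{BD}, and they are a leading model for the \emph{switchbacks} measured by Parker Solar Probe \cite{Bale,Kasper}. A switchback is a localized rotation or reversal of the field, at nearly constant strength, on field lines that appear to remain open. We therefore look for \emph{solitary} waves, that is, smooth nonconstant solutions of \eqref{eq:main} with $B(x)\to e_z$ as $|x|\to\infty$. We first review what is known about \eqref{eq:main}.

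For fields that depend on one variable, \eqref{eq:main} is algebraic, and its solutions were described by Barnes and Hollweg \cite{BH}. Barnes \cite{Barnes} showed that there are no smooth plane-polarized waves. In higher dimensions, most of the work is numerical. Constructions were proposed by Roberts \cite{Roberts} and by Valentini et al.\ \cite{Valentini}, and they tend to produce discontinuities. Squire and Mallet \cite{SM} grew periodic solutions from small amplitude and often met unresolved gradients. They also pointed out the lack of general existence results. Tenerani and Velli \cite{TV} reported evidence that discontinuities are unavoidable for generic three-dimensional configurations, and argued that rotations at constant strength cannot fill arbitrarily large domains. Very recently, Mallet \cite{Mallet} found a helical family of smooth three-dimensional solutions in closed form, and computed further smooth examples.

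Turning to localized waves, analytic models that depend on two coordinates were given by Tenerani et al.\ \cite{Tenerani} and by Shi et al.\ \cite{Shi}. They contain topologically closed regions. The authors of \cite{Shi} also observed that conservation of magnetic flux forbids a solution of \eqref{eq:main} that equals $e_z$ outside a bounded set. The work closest to ours is that of Huang, Velli, Shi and Ding \cite{HVSD}. They ask for a field with four properties: constant strength, zero divergence, open field lines and a constant far field. Because of the flux obstruction, they impose the first and the last only approximately, and they compute a field whose strength varies by a fraction of a percent. This leaves two questions. Can the four properties hold exactly, with the far field understood as a limit, and if so, how fast can the limit be reached? Which three-dimensional shapes can such a wave have?

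We answer the first question sharply. There are smooth solitary waves with open field lines such that
\begin{equation}\label{eq:rate}
|B(x)-e_z|\le\frac{C}{|x|\sqrt{\log|x|}}\quad\text{for }|x|\ge2,\qquad B-e_z\in L^p(\R^3)\quad\text{for all }p>2 .
\end{equation}
On the other hand, a weak solution with $B-e_z\in L^2$, or with a higher power of the logarithm in \eqref{eq:rate}, is uniform (cf.\ Theorem \ref{th:rigid} and Corollary \ref{cor:sharp}). As for the second question, the field lines of the core can follow, as closely as we wish, the image of the vertical lines under any compactly supported diffeomorphism (cf.\ Theorem \ref{th:core} and Corollary \ref{cor:shape}). Moreover, the weak closure of the set of solitary waves consists of \emph{all} divergence-free fields with $|B|\le1$. Every discontinuous solution of \eqref{eq:main} is then a strong local limit of smooth solitary waves (cf.\ Theorem \ref{th:dense}). Thus no configuration, on however large a ball, forces discontinuities in a way that survives small perturbations in mean square. To our knowledge, these are the first exact solitary waves with open field lines, and the first density result for smooth solutions of \eqref{eq:main}.

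The construction has three parts. We start from an explicit axisymmetric wave $\Bs$ that satisfies \eqref{eq:rate}. As in \cite{Shi}, its azimuthal component is chosen to restore the field strength. The new feature is a flaring tail, which carries the missing flux to infinity. Next, we replace a piece of $\Bs$ by a core of the desired shape. Given a foliation with unit normal $\nu$, we write $B=u\nu+\sqrt{1-u^2}\,n$, where $n$ is a unit vector tangent to the leaves. Once $n$ is chosen, \eqref{eq:main} is a scalar conservation law for $u$. Its characteristics cross in general, and this is a source of discontinuities. We let $n$ oscillate rapidly from leaf to leaf, in such a way that the \emph{averaged} conservation law has a prescribed smooth solution. The characteristics then do not cross. When the solution leaves the core, it differs from $\Bs$ by a small error, which we cut off. Finally, a Newton scheme restores $|B|=1$. It rests on an explicit right inverse of the linearized constraint, which is available wherever $B\cdot\curl B\neq0$.

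Several of these tools are classical. Characteristics were used for \eqref{eq:main} in \cite{Valentini}; see also the discussion in \cite{SM}. Fast loops with a prescribed mean are the basic device of convex integration \cite{Kuiper,Gromov}, and the averaging principle is that of \cite{BM}. The Newton scheme with smoothing is due to Nash and Moser \cite{Nash,Moser}, and local right inverses of underdetermined operators are studied in \cite[Section 2.3]{Gromov}. We prove the versions that we need.

The plan is as follows. Section \ref{sec:setup} fixes the notation and proves the obstruction to fast decay. Section \ref{sec:construction} states the Newton theorem and constructs $\Bs$ and $n$. Section \ref{sec:estimates} builds and estimates the approximate solution, and Section \ref{sec:proofs} contains the existence theorems. Section \ref{sec:conclusion} lists some remaining questions. Two technical proofs are given in the appendices.

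\section{Set-up of the problem}\label{sec:setup}

We write $x=(y,z)\in\R^2\times\R$. The polar coordinates of $y$ are $(r,\vartheta)$, with unit vectors $e_r$ and $e_\vartheta$. The horizontal and vertical parts of a field $B$ are $B_\perp$ and $B_z$; subscripts never denote derivatives. Smooth means $C^\infty$, and $\|\cdot\|_k$ is the $C^k$ norm. We set $\T=\R/\mathbb Z$ and
\[
q(u)=\sqrt{1-u^2},\qquad |u|<1 .
\]
A \emph{weak solution} of \eqref{eq:main} is a measurable field with $|B|=1$ almost everywhere and $\dv B=0$ in the sense of distributions.

\subsection{Admissible fields and open fields}

The shape of the core will be prescribed by a field of the following type. We call $B_0$ \emph{admissible} if it is smooth and divergence-free, $|B_0|<1$ on $\R^3$, and $B_0=ce_z$ outside a compact set for some $c\in(0,1)$.

A smooth bounded field $B$ is \emph{open} if every solution of $\dot x=B(x)$ satisfies $z(t)\to\pm\infty$ as $t\to\pm\infty$. An open field has no zero, no closed line and no trapped line.

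\begin{lemma}\label{lem:open}
Let $B$ be smooth and bounded. If there is a smooth function $\varphi$ such that
\begin{equation}\label{eq:lyap}
\varphi=z\ \text{ outside a compact set},\qquad \inf_{\R^3}B\cdot\nabla\varphi>0,
\end{equation}
then $B$ is open. Conversely, every open admissible field has such a function.
\end{lemma}

\begin{proof}
Under \eqref{eq:lyap}, $\varphi$ tends to $\pm\infty$ along each field line and $\varphi-z$ is bounded. This gives the first claim.

Let $B$ be open and admissible, with $B-ce_z$ supported in $\{r<L,\ |z|<L\}$. Each field line meets the plane $z=-L$. It does so only once, since every crossing is transverse and upward. Hence the time $T(x)$ that the flow takes to go from this plane to $x$ is a smooth function on $\R^3$. The function $\hat\varphi=cT-L$ satisfies $B\cdot\nabla\hat\varphi=c$. It equals $z$ where $z\le -L$ or $r\ge L$. Where $z\ge L$, it equals $z+\ell(y)$ with $\ell\in C_c^\infty(\R^2)$. Choose a smooth $\chi(z)$ that vanishes for $z\le L$, equals $1$ for large $z$, and satisfies $|\chi'\ell|\le\frac12$. Then $\varphi=\hat\varphi-\chi\ell$ equals $z$ outside a compact set, and $B\cdot\nabla\varphi\ge c/2$.
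\end{proof}

\subsection{The obstruction to fast decay}

On the unit sphere we have $|B-e_z|^2=2(1-B_z)$. The energy of the perturbation in a horizontal plane is therefore twice the magnetic flux missing from that plane. The next theorem extends the flux argument of \cite{Shi} to all weak solutions, with no assumption at infinity. We use the logarithmic cut-off familiar from two-dimensional Liouville theorems (e.g.\ \cite{BCN}).

\begin{theorem}\label{th:rigid}
Let $B$ be a weak solution of \eqref{eq:main} on $\R^3$. There is $m\in[0,\infty]$ such that
\[
\int_{\R^2}|B(y,z)-e_z|^2\,dy=m\qquad\text{for almost every }z .
\]
In particular, $B=e_z$ almost everywhere in each of the following cases:
\begin{enumerate}[(i)]
\item $B-e_z\in L^p(\R^3)$ for some $p\in[1,2]$;
\item $|B(x)-e_z|\le\omega(|x|)$ for large $|x|$, where $\int^\infty\omega(s)^2s\,ds<\infty$.
\end{enumerate}
\end{theorem}

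\begin{proof}
Let $h=1-B_z\ge0$. Then $\partial_zh=\dv_yB_\perp$ and $|B_\perp|^2=h(2-h)\le2h$. For an integer $R\ge2$, let $\chi_R(y)$ be $1$ for $r\le R$, $2-\log r/\log R$ for $R\le r\le R^2$, and $0$ for $r\ge R^2$. These functions increase to $1$, and $\|\nabla\chi_R\|_{L^2(\R^2)}^2=2\pi/\log R$.

The function $m_R(z)=\int\chi_R^2h\,dy$ has the bounded distributional derivative $-2\int\chi_R\nabla\chi_R\cdot B_\perp\,dy$. By the Cauchy--Schwarz inequality,
\[
|m_R'|\le2\|\nabla\chi_R\|_{L^2}\sqrt{2m_R}.
\]
Hence, for $z$ and $z'$ outside a null set independent of $R$,
\[
\big|\sqrt{m_R(z)}-\sqrt{m_R(z')}\big|\le\frac{2\sqrt\pi}{\sqrt{\log R}}\,|z-z'| .
\]
Letting $R\to\infty$ and using monotone convergence, we obtain the first claim.

In case (i), $B-e_z$ is bounded and so lies in $L^2$, which forces $m=0$. In case (ii), we have $m\le2\pi\int_{|z|}^\infty\omega(s)^2s\,ds$ for almost every large $|z|$, and again $m=0$.
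\end{proof}

\section{Setting up the construction}\label{sec:construction}

In this section, we state the theorem that turns an approximate solution into an exact one. We then construct the two objects from which the approximate solution is made.

\subsection{A Newton theorem for the field strength}

The linearization of $B\mapsto|B|^2$ at a field $V$ is $w\mapsto2V\cdot w$, and it has to be inverted among divergence-free fields $w$. For every function $f$, we have $V\cdot\curl(fV)=f\,V\cdot\curl V$. Consequently,
\begin{equation}\label{eq:inverse}
w=\curl\Big(\frac{E\,V}{2\,V\cdot\curl V}\Big)\qquad\text{solves}\qquad 2V\cdot w=E,\quad\dv w=0,
\end{equation}
provided that $V\cdot\curl V\ne0$ on the support of $E$. This right inverse preserves supports but loses derivatives. Its smoothed version is an approximate inverse, and it leads to the following result.

\begin{theorem}\label{th:newton}
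For all $M,\eta>0$ there are $\delta,C>0$ with the following property. Let $K\subset\R^3$ be compact, and let $K'$ be its closed $\frac14$-neighborhood. Let $V\in C_c^\infty(\R^3;\R^3)$, and let $E$ be a smooth function supported in $K$. Suppose that
\[
\|V\|_{15}+\|E\|_{15}\le M,\qquad |V\cdot\curl V|\ge2\eta\ \text{ on }K',\qquad\|E\|_0\le\delta .
\]
Then there is a smooth divergence-free field $w$, supported in $K'$, such that
\[
|V+w|^2=|V|^2+E\qquad\text{and}\qquad\|w\|_0\le C\|E\|_0^{5/6}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:newton}.
\end{proof}

\subsection{Construction of the far field $\Bs$}

All the later modifications take place in the annular cylinder
\[
Z=\{2\le r\le7,\ -2\le z\le4\}.
\]

\begin{prop}\label{prop:far}
For each $c\in(0,1)$ there is an axisymmetric solitary wave $\Bs$ that satisfies \eqref{eq:rate} and $\nabla\Bs\in L^2(\R^3)$, and for which
\[
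\Bs_z\ge c\ \text{ on }\R^3,\qquad\Bs=ce_z+q(c)e_\vartheta\ \text{ on }Z .
\]
\end{prop}

\begin{proof}
Let $\alpha(z)\ge0$ be smooth, with $\alpha=0$ on $[-4,4]$, $|\alpha'|\le\frac1{20}$, and $\alpha=\frac{|z|}{20}-1$ for large $|z|$. Then $\alpha\ge\frac{|z|}{20}-1$ everywhere. Let $\chi\in C_c^\infty((0,1))$ satisfy $0\le\chi\le1$, with $\chi=1$ on $[\frac12\log2,\frac12\log7]$. Define
\[
\beta=2+\alpha,\qquad\zeta=\frac{\log r-\alpha}{\beta},\qquad g(\zeta)=\sqrt{2(1-c)}\,e^{2\zeta}\chi(\zeta),\qquad\psi=\int_0^\zeta g(s)^2\,ds ,
\]
and then
\[
h=\frac{\partial_r\psi}r=\frac{g^2}{\beta r^2},\qquad b=\frac{\partial_z\psi}{r}=-\frac{g^2\alpha'(1+\zeta)}{\beta r}.
\]
These functions vanish outside $S=\{0<\zeta<1\}$, and in particular for $r\le1$. On $S$ we have $r^2\ge e^{4\zeta}$ and $\beta\ge2$, so that $0\le h\le1-c$. Moreover,
\[
1-(1-h)^2-b^2=h\,\Gamma^2,\qquad\text{where}\quad\Gamma^2=2-h-\frac{g^2\alpha'^2(1+\zeta)^2}{\beta}\ge1-\frac{e^4}{100}>\frac25 .
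\]
Taking $\Gamma>0$, we see that
\[
\Bs=(1-h)e_z+b\,e_r+\frac{g\,\Gamma}{\sqrt\beta\,r}\,e_\vartheta
\]
is smooth and has unit length. Its divergence is $-\partial_zh+r^{-1}\partial_r(rb)=0$. On $Z$ we have $\alpha=0$ and $\chi(\zeta)=1$, so that $h=1-c$ and $b=0$, as required.

It remains to estimate $\Bs$. On $S$ we have $|z|\le20(1+\alpha)\le20e^\alpha\le20r$ and $\log r\le2\beta$. It follows that $|x|\le21r$ and $\log|x|\le4\beta$. Since $|\Bs-e_z|^2=2h\le C/(\beta r^2)$, the pointwise bound in \eqref{eq:rate} holds. For $p>2$,
\[
\int_{\R^2}|\Bs-e_z|^p\,dy\le C_p\int_{e^\alpha}^\infty r^{1-p}\,dr=\frac{C_p}{p-2}\,e^{-(p-2)\alpha(z)},
\]
and this is integrable in $z$. Finally, $|\nabla\zeta|$, $|\nabla\log\beta|$, $|\alpha''|$ and $1/r$ are all $O(1/\beta)$ on $S$. Hence $|\nabla\Bs|\le C\beta^{-3/2}r^{-1}$ on $S$, and $\int|\nabla\Bs|^2dx\le C\int\beta^{-2}dz<\infty$.
\end{proof}

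\subsection{Construction of the direction field $n$}\label{ssec:n}

We need loops in the unit circle with a prescribed mean. Let $J_0$ be the Bessel function, so that $\int_0^1e^{iA\sin2\pi s}\,ds=J_0(A)$, and fix a zero $\kappa>\pi$ of $J_0$. We identify $\R^2$ with $\mathbb C$ and write $\mathbb D$ for the open unit disc. The proof of the next lemma is the standard argument for exponential families \cite{BN}.

\begin{lemma}\label{lem:loops}
There is a smooth function $\Sigma:\mathbb D\times\T\to\R$ such that
\[
\int_0^1e^{i\Sigma(W,s)}\,ds=W\quad\text{for all }W\in\mathbb D,\qquad\Sigma(0,s)=\kappa\sin2\pi s .
\]
\end{lemma}

\begin{proof}
The loop $\gamma(t)=e^{i\kappa\sin2\pi t}$ covers the unit circle and has mean zero. For $W\in\mathbb D$, consider
\[
\xi\in\R^2\longmapsto\log\int_0^1e^{\xi\cdot(\gamma(t)-W)}\,dt .
\]
Its Hessian is the covariance matrix of $\gamma$ under a positive density, so it is positive definite. For a unit vector $\omega$, the set where $\omega\cdot\gamma\ge(1+|W|)/2$ has measure bounded below, uniformly in $\omega$. The function therefore tends to $+\infty$ with $|\xi|$, and it has a unique critical point $\xi(W)$. This point depends smoothly on $W$ by the implicit function theorem, and $\xi(0)=0$.

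Let $\mu_W$ be the probability density on $\T$ proportional to $e^{\xi(W)\cdot\gamma}$. The critical point equation reads $\int_0^1\gamma\mu_W\,dt=W$. Let $t=t(W,s)$ be the inverse of $s=\int_0^t\mu_W$. Then $\Sigma(W,s)=\kappa\sin2\pi t(W,s)$ has the required properties.
\end{proof}

Now fix an admissible field $B_0$, with constant $c$, and a closed ball $Q$. If $B_0$ is open, let $\varphi$ be given by Lemma \ref{lem:open}. Otherwise, let $\varphi=z$. We enlarge $Q$ so that its interior contains the supports of $B_0-ce_z$ and $\varphi-z$. Equation \eqref{eq:main} and the estimates \eqref{eq:rate} are invariant under translations and dilations, up to the value of $C$. We may therefore assume that
\begin{equation}\label{eq:Q}
Q\subset\{4<r<5,\ |z|<1\}.
\end{equation}
Since $\varphi$ has no critical point, its extrema over $Q$ are attained on $\partial Q$. Thus $|\varphi|<1$ on $Q$, and $Z=\{2\le r\le7,\ -2\le\varphi\le4\}$.

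Let $\nu=\nabla\varphi/|\nabla\varphi|$. There is a smooth unit field $\tau\perp\nu$ on $\{r>0\}$ that equals $e_\vartheta$ outside $Q$. Indeed, the plane field $\nu^\perp$ has a smooth unit section $\tau_0$ over the ball $Q$. A thin shell along $\partial Q$ is simply connected, so $e_\vartheta$ is obtained there by rotating $\tau_0$ through a smooth real angle. We extend this angle to $Q$ by a cut-off and rotate $\tau_0$ accordingly.

We identify $\nu^\perp$ with $\mathbb C$ by means of the basis $(\tau,\nu\times\tau)$, and we decompose
\[
B_0=u_0\,\nu+q(u_0)\,W,\qquad u_0=B_0\cdot\nu,\qquad W\in\nu^\perp .
\]
Since $|B_0|<1$, we have $|u_0|<1$ and $|W|<1$. Outside $Q$, we have $u_0=c$ and $W=0$. Let $a=a(r,z)$ be smooth, compactly supported in $\{3<r<6,\ |z|<2\}$, and equal to $1$ on $\{4\le r\le5,\ |z|\le1\}$. For $r>0$ and $s\in\T$, define
\begin{equation}\label{eq:n}
n(x,s)=e^{i\,a(x)\Sigma(W(x),s)}\in\nu(x)^\perp,\qquad\bar n(x)=\int_0^1n(x,s)\,ds .
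\end{equation}
The vector $n$ has unit length and equals $e_\vartheta$ where $a=0$. By Lemma \ref{lem:loops}, $\bar n=W$ in $Q$ and $\bar n=J_0(\kappa a)e_\vartheta$ outside $Q$. As $J_0(\kappa)=0$, both cases give
\begin{equation}\label{eq:mean}
\bar B:=u_0\,\nu+q(u_0)\,\bar n=B_0+q(c)\,J_0(\kappa a)\,e_\vartheta .
\end{equation}
Because $a$ does not depend on $\vartheta$, the field $\bar B$ is divergence-free. It equals $B_0$ on $Q$.

\section{Estimates on the approximate solution}\label{sec:estimates}

We keep the notation of Section \ref{ssec:n}, and we let $\Bs$ be the wave of Proposition \ref{prop:far} with the same constant $c$. The frequency $\lambda$ is a large parameter. We will use the following form of the averaging principle.

\begin{lemma}\label{lem:avg}
Let $\mathcal O\subset\R^N$ be open, and let $F:\mathcal O\times\T\to\R^N$ be smooth, with mean $\bar F(X)=\int_0^1F(X,s)\,ds$. Suppose that the solutions $\bar X(t;\xi)$ of $\dot X=\bar F(X)$, $X(t_0)=\xi$, exist on $[t_0,t_1]$ for all $\xi$ in a compact subset of $\mathcal O$. Then, for large $\lambda$, so do the solutions $X^\lambda(t;\xi)$ of
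\[
\dot X=F(X,\lambda t),\qquad X(t_0)=\xi .
\]
As $\lambda\to\infty$, $X^\lambda$ converges uniformly to $\bar X$, together with all its derivatives in $\xi$. The uniform convergence of $X^\lambda$ itself persists if a term that tends uniformly to zero is added to the right-hand side.
\end{lemma}
\begin{proof}
See Appendix \ref{app:avg}.
\end{proof}

\subsection{The core}

\begin{prop}\label{prop:core}
For all large $\lambda$, there is a smooth solution $\Bc$ of \eqref{eq:main} on the half-space $\{z\le4\}$ that equals $\Bs$ outside $\{3<r<6,\ z>-2\}$. On $Z$ it has the form
\begin{equation}\label{eq:ansatz}
\Bc=u^\lambda\,\nu+q(u^\lambda)\,n(x,\lambda\varphi(x)).
\end{equation}
As $\lambda\to\infty$, we have $u^\lambda\to u_0$ uniformly on $Z$, and $\Bc\to\Bs$ in $C^k(Z\cap\{z\ge2\})$ for every $k$.
\end{prop}

\begin{proof}
The field \eqref{eq:ansatz} has unit length for any function $u^\lambda$ with values in $(-1,1)$. Since $n(x,s)$ is orthogonal to $\nabla\varphi(x)$ for all $s$, so is $\partial_sn$. Therefore
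\[
\dv\big[n(x,\lambda\varphi)\big]=(\dv_xn)(x,\lambda\varphi),
\]
and no factor $\lambda$ appears. The condition $\dv\Bc=0$ is thus the quasilinear equation
\begin{equation}\label{eq:pde}
\big(\nu+q'(u)\,n\big)\cdot\nabla u=-u\dv\nu-q(u)\dv_xn ,
\end{equation}
where $n$ and $\dv_xn$ are evaluated at $(x,\lambda\varphi(x))$. We solve it with $u=c$ on the annulus $D=Z\cap\{z=-2\}$. Its characteristic system, on $\{r>0\}\times(-1,1)$, is
\begin{equation}\label{eq:char}
\dot x=\frac{\nu+q'(u)\,n(x,\lambda t)}{|\nabla\varphi|},\qquad
\dot u=-\frac{u\dv\nu+q(u)\,(\dv_xn)(x,\lambda t)}{|\nabla\varphi|},
\end{equation}
with $(x,u)=(\xi,c)$ at $t=-2$ and $\xi\in D$. Here $\frac d{dt}\varphi(x)=1$. Hence $\varphi(x(t))=t$, which justifies writing $\lambda t$ for $\lambda\varphi$. Denote the solutions by $(x^\lambda,U^\lambda)(t;\xi)$. Where $r\le3$ or $r\ge6$, the system gives $\dot r=\dot u=0$. By uniqueness, no trajectory enters or leaves these two regions.

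The right-hand side of \eqref{eq:char} is affine in $n$ and $\dv_xn$. The averaged system is therefore the characteristic system of
\[
\dv\big(u\nu+q(u)\bar n\big)=0 .
\]
By \eqref{eq:mean}, $u_0$ is a smooth solution of this equation, and $u_0=c$ on $D$. Consequently, the averaged trajectories are $(\bar x,u_0(\bar x))$, where $\bar x(t;\xi)$ is the flow of the smooth field $(\nu+q'(u_0)\bar n)/|\nabla\varphi|$. This field increases $\varphi$ at unit rate and is tangent to the lateral boundary of $Z$. Thus $\bar x$ is a diffeomorphism from $[-2,4]\times D$ onto $Z$, and it maps $\{t\}\times D$ onto $Z\cap\{\varphi=t\}$.

By Lemma \ref{lem:avg}, $(x^\lambda,U^\lambda)$ exists on $[-2,4]$ for large $\lambda$. It converges to $(\bar x,u_0(\bar x))$ with all derivatives in $\xi$, uniformly in $t$. The maps
\[
G^\lambda_t=\bar x(t;\cdot)^{-1}\circ x^\lambda(t;\cdot):D\to D
\]
then converge to the identity in every $C^k$, uniformly in $t$. They equal the identity where $r\notin(3,6)$, because the two systems agree there. We extend them to the whole plane by the identity. For large $\lambda$, the extensions differ from the identity by a contraction, so they are diffeomorphisms, and they map $D$ onto $D$. Hence $x^\lambda$ is a diffeomorphism from $[-2,4]\times D$ onto $Z$, and
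\[
u^\lambda=U^\lambda\circ(x^\lambda)^{-1}
\]
is a smooth solution of \eqref{eq:pde} on $Z$.

We have $u^\lambda=c$ and $n=e_\vartheta$ where $r\notin(3,6)$, and also near $z=-2$. So \eqref{eq:ansatz} extends smoothly by $\Bs$ to $\{z\le4\}$. Moreover,
\[
u^\lambda\circ\bar x(t;\cdot)=U^\lambda(t;\cdot)\circ(G_t^\lambda)^{-1}\longrightarrow u_0\circ\bar x(t;\cdot)
\]
in every $C^k(D)$, uniformly in $t$. In particular, $u^\lambda\to u_0$ uniformly. For $z\ge2$, the level sets of $\varphi$ are horizontal and $u_0=c$. There, $u^\lambda-c$ tends to zero with all its derivatives in $y$. In the same region $n=e_\vartheta$, and \eqref{eq:pde} reads
\[
\partial_zu+q'(u)\,r^{-1}\partial_\vartheta u=0 .
\]
This equation does not involve $\lambda$, and it gives the convergence of the derivatives in $z$ as well.
\end{proof}

\subsection{Returning to the far field}

\begin{prop}\label{prop:close}
For all large $\lambda$, there is a smooth solution $B^\lambda$ of \eqref{eq:main} on $\R^3$ that equals $\Bc$ for $z\le2$ and equals $\Bs$ outside $Z$. Moreover, $B^\lambda\to\Bs$ uniformly on $\{z\ge2\}$.
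\end{prop}

\begin{proof}
The field $b=\Bc-\Bs$ is divergence-free and supported in $\{3\le r\le6,\ z\ge-2\}$. Hence $\int_{\R^2}b_z\,dy=0$ for every $z\le4$. Let $\langle b_z\rangle$ be the mean of $b_z$ over $\vartheta$, and set
\[
Y=\Big(\frac1r\int_0^r\langle b_z\rangle\,r'\,dr'\Big)e_r+\Big(r\int_0^\vartheta\big(b_z-\langle b_z\rangle\big)\,d\vartheta'\Big)e_\vartheta .
\]
This horizontal field is smooth and supported in $\{3\le r\le6\}$, and $\dv_yY=b_z$. Choose a smooth $\chi(z)$ equal to $1$ for $z\le\frac52$ and to $0$ for $z\ge\frac72$. Our approximate solution is
\[
\Ba=\Bs+\chi\,b-\chi'\,Y .
\]
It is smooth and divergence-free on $\R^3$. The residual $E=1-|\Ba|^2$ is supported in
\[
K=\{3\le r\le6,\ \tfrac52\le z\le\tfrac72\}.
\]
By Proposition \ref{prop:core}, $\Ba\to\Bs$ and $E\to0$ in $C^{15}(Z\cap\{z\ge2\})$.

The $\frac14$-neighborhood $K'$ of $K$ lies in the interior of $Z\cap\{z\ge2\}$. On $Z$ we have
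\[
\Bs\cdot\curl\Bs=\frac{c\,q(c)}r\ge\frac{c\,q(c)}7 .
\]
Let $V$ be the product of $\Ba$ with a fixed cut-off function, which is supported in that interior and equals $1$ near $K'$. For large $\lambda$, Theorem \ref{th:newton} applies to $V$ and $E$, with $2\eta=c\,q(c)/8$ and with $M$ independent of $\lambda$. It provides a field $w$, supported in $K'$, that tends uniformly to zero. The field $B^\lambda=\Ba+w$ has all the stated properties.
\end{proof}

\section{Proofs of existence of solitary Alfv\'en waves}\label{sec:proofs}

\subsection{Waves with a prescribed core}

\begin{theorem}\label{th:core}
Let $B_0$ be admissible and let $Q$ be a closed ball. There is a sequence of smooth solitary waves $B_j$ with the following properties.
\begin{enumerate}[(i)]
\item Outside a fixed compact set, all the $B_j$ coincide with one axisymmetric wave. Each of them satisfies \eqref{eq:rate} and $\nabla B_j\in L^2(\R^3)$.
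\item $B_j\to B_0$ weakly-$*$ in $L^\infty(Q)$, and
\[
\lim_{j\to\infty}\int_Q|B_j-B_0|^2\,dx=\int_Q\big(1-|B_0|^2\big)\,dx .
\]
\item If $B_0$ is open, then every $B_j$ is open. Furthermore, each arc of a field line of $B_0$ contained in $Q$ is the uniform limit of suitably parametrized arcs of field lines of $B_j$, uniformly over all such arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat a larger ball, so we may use the normalization \eqref{eq:Q}. Let $B_j=B^{\lambda_j}$ be given by Proposition \ref{prop:close}, where the $\lambda_j$ are large and tend to infinity. Then (i) follows from Proposition \ref{prop:far}.

On $Z\cap\{z\le2\}$, Proposition \ref{prop:core} gives
\[
B^\lambda=u_0\,\nu+q(u_0)\,n(x,\lambda\varphi)+o(1)
\]
uniformly. Expand $n$ in a Fourier series in $s$. As $\nabla\varphi\ne0$, each nonzero mode tends weakly to zero by the Riemann--Lebesgue lemma. Hence $B^\lambda\to\bar B$ weakly-$*$ on this set, and $\bar B=B_0$ on $Q$. The limit of the integral follows from $|B_j-B_0|^2=1-2B_j\cdot B_0+|B_0|^2$. This proves (ii).

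Suppose now that $B_0$ is open, so that $\inf u_0>0$. On $Z\cap\{z\le2\}$, the quantity $B^\lambda\cdot\nabla\varphi=u^\lambda|\nabla\varphi|$ is bounded below by a positive constant for large $\lambda$. Everywhere else, $\varphi=z$ and $B^\lambda_z\ge c/2$. By Lemma \ref{lem:open}, $B^\lambda$ is open.

Finally, parametrize the field lines of $B^\lambda$ that start from $D$ by $t=\varphi\in[-2,2]$. They stay in $Z$ and solve
\[
\dot x=\frac1{|\nabla\varphi|}\Big(\nu+\frac{q(u_0)}{u_0}\,n(x,\lambda t)\Big)+o(1),
\]
with a uniform error term. The averaged equation is $\dot x=\bar B/(\bar B\cdot\nabla\varphi)$. By Lemma \ref{lem:avg}, these lines converge uniformly to the field lines of $\bar B$ that start from $D$. The latter fill $Z\cap\{z\le2\}$, and $\bar B=B_0$ on $Q$. This proves (iii).
\end{proof}

\begin{remark}
If $B_0$ is not constant, the waves $B_j$ have no continuous Euclidean symmetry for large $j$. Indeed, a one-parameter group of symmetries preserves the far field $e_z$, and hence the compact superlevel sets of $|B_j-e_z|$. It therefore consists of rotations about a vertical axis. By considering the plane $z=5$, where $B_j=\Bs$, we see that this axis is $r=0$. If infinitely many $B_j$ were axisymmetric, then $\bar B$ would be axisymmetric on $Z\cap\{z\le2\}$. By \eqref{eq:mean} and \eqref{eq:Q}, this forces $B_0=ce_z$.
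\end{remark}

\begin{remark}
Theorem \ref{th:core} applies to approximate waves of the kind sought in \cite{HVSD}. Let $\tilde B$ be smooth, divergence-free, open and equal to $e_z$ outside a compact set, with $\big||\tilde B|-1\big|\le\delta$ and $\delta>0$ small. Then $B_0=\tilde B/(1+2\delta)$ is admissible and open, and $1-|B_0|^2\le6\delta$. On any given ball, $\tilde B$ is thus within $O(\sqrt\delta)$, in root mean square, of an exact open solitary wave with almost the same field lines.
\end{remark}

\subsection{Field lines of arbitrary shape and optimal decay}

Let $\Phi$ be a diffeomorphism of $\R^3$ that equals the identity outside a compact set. Define $B_\Phi$ by
\begin{equation}\label{eq:push}
B_\Phi\circ\Phi=\frac{\partial_z\Phi}{\det D\Phi}.
\end{equation}
This field is divergence-free by Piola's identity, and it equals $e_z$ outside a compact set. Its field lines are the images of the vertical lines under $\Phi$. For small $c>0$, the field $cB_\Phi$ is therefore admissible and open, and Theorem \ref{th:core} gives the following.

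\begin{corollary}\label{cor:shape}
Let $\Phi$ be as above, let $Q$ be a closed ball, and let $\varepsilon>0$. There is an open solitary wave that satisfies \eqref{eq:rate} and has the following property. Every arc in $Q$ of a curve $z\mapsto\Phi(y,z)$ is within uniform distance $\varepsilon$ of a suitably parametrized arc of one of its field lines.
\end{corollary}

In particular, the field lines may be folded back and twisted in any way. Combining this with Theorem \ref{th:rigid}, we obtain the optimal localization.

\begin{corollary}\label{cor:sharp}
Let $\sigma_1>0$, $\sigma_2\in\R$ and $1\le p<\infty$.
\begin{enumerate}[(i)]
\item A solitary wave with $|B-e_z|=O\big(|x|^{-\sigma_1}(\log|x|)^{-\sigma_2}\big)$ exists if and only if $\sigma_1<1$, or $\sigma_1=1$ and $\sigma_2\le\frac12$.
\item A solitary wave with $B-e_z\in L^p(\R^3)$ exists if and only if $p>2$.
\end{enumerate}
Whenever it exists, the wave can be chosen open. In the remaining cases there is not even a nonconstant weak solution with the stated decay.
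\end{corollary}

\subsection{Density of smooth solitary waves}

\begin{theorem}\label{th:dense}
Let $\Omega$ be $\R^3$ or an open ball. Let $B_*\in L^\infty(\Omega;\R^3)$ satisfy $\dv B_*=0$ and $|B_*|\le1$. There is a sequence of smooth solitary waves $B_j$ on $\R^3$, each satisfying \eqref{eq:rate}, such that
\[
B_j\to B_*\quad\text{weakly-$*$ in }L^\infty(\Omega).
\]
If $|B_*|=1$ almost everywhere, the convergence is strong in $L^p$ on bounded subsets of $\Omega$, for all $p<\infty$. If $\Omega=\R^3$ and $B_*\cdot d\ge0$ almost everywhere for some unit vector $d$, then the $B_j$ can be chosen open.
\end{theorem}

Every weak-$*$ limit of solutions of \eqref{eq:main} is divergence-free and bounded by one, so the hypothesis on $B_*$ is also necessary. The last statement covers planar rotational discontinuities, with $d$ a normal to the plane. It also covers the complete reversal $B_*=-e_z$.

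\begin{proof}
We call the situation of the last statement the signed case.

\emph{Smoothing.} For $0<\varepsilon<\frac14$, we construct a smooth divergence-free field $V$ on $\R^3$ such that $|V|\le1-2\varepsilon$, and such that $V\to B_*$ in $L^1_{\mathrm{loc}}(\Omega)$ as $\varepsilon\to0$. Let $\phi_\varepsilon$ be a nonnegative mollifier supported in $\{|x|<\varepsilon\}$. If $\Omega=\R^3$, we take $V=(1-3\varepsilon)\,\phi_\varepsilon*B_*$. In the signed case we add $\varepsilon d$, so that $V\cdot d\ge\varepsilon$.

If $\Omega$ is a ball, we may assume that it is the unit ball. Then $V'=\phi_\varepsilon*\big(B_*((1-2\varepsilon)\,\cdot)\big)$ is smooth and divergence-free for $|x|<1+\varepsilon$. Let $P(x)=\varrho(|x|)\,x/|x|$, where $\varrho$ is smooth, $\varrho(s)=s$ for $s\le1$, $0\le\varrho'\le1$ and $\varrho\le1+\varepsilon/2$. The singular values of $DP$ are at most $1$, and hence so are those of its adjugate. By Piola's identity, $V=(1-3\varepsilon)\operatorname{adj}(DP)\,(V'\circ P)$ has the required properties.

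\emph{A reference field.} We need $c\in(0,\frac12]$ and, for every $L>0$, an admissible field $B_{\mathrm{ref}}$ such that $|B_{\mathrm{ref}}|\le\frac12$ on $\R^3$ and $B_{\mathrm{ref}}=cd$ for $|x|\le L$. Outside the signed case, we take $d=e_z$ and $B_{\mathrm{ref}}=\frac12e_z$.

In the signed case, choose a smooth path of rotations $O_s$ with $O_s=O_0$ for $s\le1$, $O_0e_z=d$, and $O_s=\mathrm{Id}$ for $s\ge2$. Let $\Phi(x)=O_{|x|/L}\,x$ and $B_{\mathrm{ref}}=cB_\Phi$, in the notation of \eqref{eq:push}. The supremum of $|B_\Phi|$ does not depend on $L$, so any small $c$ will do. The function $\varphi=z\circ\Phi^{-1}$ satisfies \eqref{eq:lyap} for $B_{\mathrm{ref}}$, and $\varphi=d\cdot x$ for $|x|\le L$.

\emph{Cutting off.} The field
\[
A(x)=\int_0^1t\,\big(V(tx)-cd\big)\times x\,dt
\]
satisfies $\curl A=V-cd$ and $|A|\le|x|$. Given $R>0$, choose $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le R$, and $|x||\nabla\chi|\le\frac12\min(\varepsilon,c)$. A smoothed logarithmic cut-off has these properties. Take $L$ so large that $\chi$ is supported in $\{|x|<L\}$, and define
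\[
B_0=B_{\mathrm{ref}}+\curl(\chi A).
\]
For $|x|\le L$, we have $B_0=\chi V+(1-\chi)\,cd+\nabla\chi\times A$. Hence $|B_0|<1$, the field $B_0$ is admissible, and $B_0=V$ for $|x|\le R$. In the signed case, we also have $B_0\cdot d\ge\frac12\min(\varepsilon,c)$ for $|x|\le L$. Then $\varphi$ satisfies \eqref{eq:lyap} for $B_0$, and $B_0$ is open.

\emph{Conclusion.} Apply Theorem \ref{th:core} to $B_0$, with $Q=\{|x|\le R\}$, and let $\varepsilon\to0$ and $R\to\infty$. The weak-$*$ topology is metrizable on the unit ball of $L^\infty(\Omega)$, so a diagonal argument gives the sequence $B_j$. If $|B_*|=1$, then $|B_j-B_*|^2=2(B_*-B_j)\cdot B_*$, and the integral of this function over any bounded subset of $\Omega$ tends to zero. Since the fields are uniformly bounded, the convergence holds in every $L^p$ with $p<\infty$.
\end{proof}

\section{Conclusion and open directions}\label{sec:conclusion}

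We have shown that constant strength, zero divergence, open field lines and a uniform far field are exactly compatible for smooth fields, and that the core may have any shape. Flux conservation does have a cost. By Theorem \ref{th:rigid}, every horizontal plane carries the same amount of perturbation energy, so that the total is infinite. Corollary \ref{cor:sharp} shows how thinly this energy can be spread.

Our approximations oscillate on the short scale $1/\lambda$, and we obtain no bound on their gradients that is uniform along the sequence. The results are therefore consistent with the steep gradients seen in \cite{SM,TV}. It would be useful to know the smallest gradient needed to approximate a given configuration to a given accuracy. We also do not know whether continuous solutions can be approximated uniformly, or whether the waves in Theorem \ref{th:dense} can be chosen open without the sign condition. Finally, we have not addressed stability for \eqref{eq:mhd}. The simulations in \cite{HVSD} suggest that isolated waves resist parametric decay better than periodic ones, and the present solutions provide exact states on which to test this.

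\appendix

\section{Convergence of the Newton scheme}\label{app:newton}

We prove Theorem \ref{th:newton}. Let $S_N$ be convolution with $N^3\phi(N\,\cdot)$. Here $\phi$ is smooth, is supported in the unit ball, has integral $1$, and has vanishing moments of orders $1$ to $14$. For integers $k,l\ge0$,
\[
\|S_Nf\|_{k+l}\le C_{k,l}N^l\|f\|_k,\qquad\|f-S_Nf\|_0\le CN^{-15}\|f\|_{15},\qquad\|f-S_Nf\|_1\le CN^{-1}\|f\|_2 .
\]
We also use the standard product, composition and interpolation estimates
\begin{gather*}
\|fg\|_k\le C_k\big(\|f\|_k\|g\|_0+\|f\|_0\|g\|_k\big),\qquad\|G(f)\|_k\le C_k\big(1+\|f\|_k\big),\\
\|f\|_l\le C_l\|f\|_0^{2/3}\|f\|_{3l}^{1/3}.
\end{gather*}
In the second one, $G$ is smooth and the constant depends on $G$ and on a bound for $\|f\|_0$. Below, the constants $C$ and $C_k$ depend only on $M$, $\eta$ and $k$.

We may assume that $E\ne0$. Put $N_0=\|E\|_0^{-1/6}$ and $N_{j+1}=N_j^{3/2}$. By taking $\delta$ small, we make $N_0$ as large as we need. In particular, $\sum_jN_j^{-1}\le2/N_0\le\frac14$. Fix a smooth function $\iota$ on $\R$ with $\iota(h)=1/(2h)$ for $|h|\ge\eta$. Starting from $V_0=V$ and $E_0=E$, define
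\begin{gather*}
\tilde V_j=S_{N_j}V_j,\qquad\tilde E_j=S_{N_j}E_j,\qquad H_j=\iota\big(\tilde V_j\cdot\curl\tilde V_j\big)\,\tilde V_j,\qquad w_j=\curl(\tilde E_jH_j),\\
V_{j+1}=V_j+w_j,\qquad E_{j+1}=E_j-2V_j\cdot w_j-|w_j|^2 .
\end{gather*}
Then $|V_j|^2+E_j=|V|^2+E$ for every $j$. Each step enlarges the support of $E_j$ by at most $1/N_j$. Hence all the $E_j$, $\tilde E_j$ and $w_j$ are supported in $K'$.

Set $X_{j,k}=1+\|V_j\|_k+\|E_j\|_k$. We claim that
\begin{equation}\label{eq:ind}
\|E_j\|_0\le N_j^{-6},\qquad\|V_j-V\|_2\le\sum_{i<j}N_i^{-2},\qquad X_{j,15}\le N_j^5 .
\end{equation}
This holds for $j=0$ if $N_0$ is large. Assume it for some $j$, and write $N=N_j$.

We have $\|V_j\|_2\le M+1$ and $\|\tilde V_j-V\|_1\le C/N_0$. Hence $|\tilde V_j\cdot\curl\tilde V_j|\ge\eta$ on $K'$ for large $N_0$. By \eqref{eq:inverse}, $2\tilde V_j\cdot w_j=\tilde E_j$, and therefore
\begin{equation}\label{eq:err}
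E_{j+1}=(E_j-\tilde E_j)-2(V_j-\tilde V_j)\cdot w_j-|w_j|^2 .
\end{equation}
The composition estimate gives $\|H_j\|_0\le C$ and $\|H_j\|_{k+1}\le C_k(1+\|\tilde V_j\|_{k+2})$. The right-hand side is bounded both by $C_kN^{k+1}$ and by $C_kN^2X_{j,k}$. Using the product estimate, we get, for every $k\ge0$,
\begin{equation}\label{eq:w}
\|w_j\|_k\le C_kN^{k+1}\|E_j\|_0\le C_kN^{k-5},\qquad\|w_j\|_k\le C_kN^2X_{j,k}.
\end{equation}
The first bound gives $\|w_j\|_2\le CN^{-3}\le N^{-2}$. Inserted in \eqref{eq:err}, it also gives
\[
\|E_{j+1}\|_0\le CN^{-15}X_{j,15}+CN^{-10}\le CN^{-10}\le N^{-9}=N_{j+1}^{-6}.
\]
The second bound in \eqref{eq:w}, together with the definitions of $V_{j+1}$ and $E_{j+1}$, gives
\begin{equation}\label{eq:growth}
X_{j+1,k}\le C_kN_j^2X_{j,k}\qquad\text{for every }k .
\end{equation}
In particular, $X_{j+1,15}\le CN^7\le N^{15/2}=N_{j+1}^5$. This proves \eqref{eq:ind} for all $j$.

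Now fix any $k$. By \eqref{eq:growth}, the ratio $X_{j,k}/N_j^5$ is multiplied at each step by at most $C_kN_j^{-1/2}$, so it is bounded in $j$. By \eqref{eq:w}, $\|w_j\|_k=O(N_j^7)$ for every $k$, while $\|w_j\|_0\le CN_j^{-5}$. Interpolation yields
\[
\|w_j\|_l=O\big(N_j^{-10/3+7/3}\big)=O(N_j^{-1})\qquad\text{for every }l .
\]
Hence $w=\sum_jw_j$ converges in every $C^l$. It is smooth, divergence-free and supported in $K'$, and $\|w\|_0\le CN_0^{-5}=C\|E\|_0^{5/6}$. Since $E_j\to0$ uniformly, we conclude that $|V+w|^2=|V|^2+E$. \qed

\section{Proof of the averaging lemma}\label{app:avg}

We prove Lemma \ref{lem:avg}. The averaged trajectories fill a compact subset of $\mathcal O$. After multiplying $F$ by a cut-off equal to $1$ near this set, we may assume that $F$ has compact support in $X$. The estimate below shows that the trajectories $X^\lambda$ stay where the cut-off equals $1$.

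The function $P(X,s)=\int_0^s\big(F(X,s')-\bar F(X)\big)\,ds'$ is smooth and periodic in $s$. Let $\dot X=F(X,\lambda t)+R^\lambda(t)$, where $R^\lambda\to0$ uniformly, and put $Y=X-\lambda^{-1}P(X,\lambda t)$. Then
\[
\dot Y=\bar F(X)+R^\lambda-\lambda^{-1}D_XP(X,\lambda t)\,\dot X=\bar F(Y)+O\big(\lambda^{-1}+\|R^\lambda\|_0\big).
\]
Gronwall's inequality gives $|X-\bar X|=O(\lambda^{-1}+\|R^\lambda\|_0)$ on $[t_0,t_1]$, uniformly in $\xi$.

Now let $R^\lambda=0$. The tuple $(X^\lambda,D_\xi X^\lambda,\dots,D_\xi^kX^\lambda)$ solves the variational equations up to order $k$, which form a system of the same type. Their right-hand side is linear in $F$, so their average is the variational system of $\bar F$. The solutions of the latter exist on $[t_0,t_1]$. Applying the first part to this larger system gives the convergence of the derivatives. \qed

\begin{thebibliography}{99}

\bibitem{Bale} S.~D. Bale et al. Highly structured slow solar wind emerging from an equatorial coronal hole. \emph{Nature}, 576:237--242, 2019.

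\bibitem{BN} O.~Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

\bibitem{Barnes} A.~Barnes. On the nonexistence of plane-polarized large amplitude Alfv\'en waves. \emph{J. Geophys. Res.}, 81:281, 1976.

\bibitem{BH} A.~Barnes and J.~V. Hollweg. Large-amplitude hydromagnetic waves. \emph{J. Geophys. Res.}, 79:2302, 1974.

\bibitem{BD} J.~W. Belcher and L.~Davis, Jr. Large-amplitude Alfv\'en waves in the interplanetary medium, 2. \emph{J. Geophys. Res.}, 76:3534, 1971.

\bibitem{BCN} H.~Berestycki, L.~Caffarelli, and L.~Nirenberg. Further qualitative properties for elliptic equations in unbounded domains. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 25:69--94, 1997.

\bibitem{BM} N.~N. Bogoliubov and Y.~A. Mitropolsky. \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}. Gordon and Breach, 1961.

\bibitem{Gromov} M.~Gromov. \emph{Partial Differential Relations}. Springer, 1986.

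\bibitem{HVSD} Z.~Huang, M.~Velli, C.~Shi, and Y.~Ding. Solitary Alfv\'en waves. arXiv:2512.02292, 2025.

\bibitem{Kasper} J.~C. Kasper et al. Alfv\'enic velocity spikes and rotational flows in the near-Sun solar wind. \emph{Nature}, 576:228--231, 2019.

\bibitem{Kuiper} N.~H. Kuiper. On $C^1$-isometric imbeddings I. \emph{Indag. Math.}, 17:545--556, 1955.

\bibitem{Mallet} A.~Mallet. On the smoothness of three-dimensional spherically polarized Alfv\'en waves. arXiv:2612.04881, 2026.

\bibitem{Moser} J.~Moser. A rapidly convergent iteration method and non-linear partial differential equations I. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 20:265--315, 1966.

\bibitem{Nash} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.}, 63:20--63, 1956.

\bibitem{Roberts} D.~A. Roberts. Construction of solar-wind-like magnetic fields. \emph{Phys. Rev. Lett.}, 109:231102, 2012.

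\bibitem{Shi} C.~Shi et al. Analytic model and magnetohydrodynamic simulations of three-dimensional magnetic switchbacks. arXiv:2401.11334, 2024.

\bibitem{SM} J.~Squire and A.~Mallet. On the construction of general large-amplitude spherically polarised Alfv\'en waves. \emph{J. Plasma Phys.}, 88, 2022. arXiv:2206.07447.

\bibitem{Tenerani} A.~Tenerani et al. Magnetic field kinks and folds in the solar wind. \emph{Astrophys. J. Suppl. Ser.}, 246:32, 2020.

\bibitem{TV} A.~Tenerani and M.~Velli. Three dimensional, spherically polarized magnetic fields. arXiv:2605.04285, 2026.

\bibitem{Valentini} F.~Valentini, F.~Malara, L.~Sorriso-Valvo, R.~Bruno, and L.~Primavera. Building up solar-wind-like 3D uniform-intensity magnetic fields. \emph{Astrophys. J. Lett.}, 881:L5, 2019.

\end{thebibliography}
\end{document}
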